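# Random initial data coarsen with the scaling exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the lattice coarsening model $\partial_t x=-\operatorname{sgn}(\beta)\Delta x^\beta$, Eichenberg constructed special solutions that coarsen at the rate predicted by scaling. For $\beta<1$, we prove that the predicted exponent $1/(1-\beta)$ occurs for almost every independent random datum in a broad class, and hence for a dense subset of $\ell^\infty_+(\mathbb Z)$. For $\beta=1$, we show that every exponential rate $\lambda\in(0,2]$ is attained, including the optimal rate $2$. We also extend the existence theorem to all $\beta>1$.

## 1. Known and new results

Let $\beta\ne0$ and $G(x)=\operatorname{sgn}(\beta)x^\beta$. A site $k$ is *living* if $x_k>0$. Write $l\sim k$, and call $\{k,l\}$ an *edge*, if $k$ and $l$ are consecutive living sites. The model is
$$\dot x_k=\sum_{l\sim k}\big(G(x_k)-G(x_l)\big),\tag{1}$$
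where the sum is empty at a dead site. As in [E], a *solution* takes values in $\ell_+^\infty(\mathbb Z)$, has continuous coordinates with $G(x_k)1_{x_k>0}$ locally integrable, and satisfies (1) in integrated form.

For an interval $I\subset\mathbb Z$, let $M_I(t)$ be its mass and $n_I(t)$ its number of living sites. The living-particle means $\langle x(t)\rangle^-$ and $\langle x(t)\rangle^+$ are the lower and upper limits of $M_I(t)/n_I(t)$ along intervals containing $N$ living sites on each side of $0$, as $N\to\infty$. For $\beta\neq1$, put $\alpha=1/(1-\beta)$.

### Previous results

- Helmers, Niethammer and Velázquez [HNV] treated $\beta<0$. They proved existence, showed that uniqueness can fail, and obtained a weak upper coarsening bound. They studied generic behaviour numerically and heuristically.
- For $0<\beta\le1$, the inequality $\dot x_k\le2x_k^\beta$ gives $\|x\|_\infty\lesssim t^\alpha$, or $\|x\|_\infty\lesssim e^{2t}$ when $\beta=1$.
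- Eichenberg [E] proved that for $\beta<1$ **there exist** data and a solution with $t^\alpha\lesssim\langle x\rangle^-\le\|x\|_\infty\lesssim t^\alpha$. For $\beta=1$ he obtained the rate $e^{\lambda t}$ for **some unspecified** $\lambda\in(0,2]$. His data are built backward in time and can be chosen close to constants. He also notes that the construction can be slowed down.

To my knowledge, [E] remains the best lower bound for (1), and no lower rate is known for independent random data. This account is from memory, without a literature search.

### New results

**Theorem 1.** Let $\beta\in(-\infty,0)\cup(0,1]$. Let $x_k(0)$, $k\in\mathbb Z$, be independent, with densities $p_k$ supported in $[a,K]\subset(0,\infty)$ and of total variation at most $V$ on $\mathbb R$. There are constants $c,C>0$, depending only on $\beta,a,K,V$, such that almost every datum has a global solution satisfying, for all $t\ge2$,
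$$
\begin{aligned}
c\,(t/\log t)^\alpha&\le\langle x(t)\rangle^-\le\|x(t)\|_\infty\le Ct^\alpha &&(0<\beta<1),\\
c\,(t/\log t)^\alpha&\le\langle x(t)\rangle^-\le\langle x(t)\rangle^+\le Ct^\alpha(\log t)^{1-\alpha}&&(\beta<0),\\
c\,e^{c\sqrt t}&\le\langle x(t)\rangle^-&&(\beta=1).
\end{aligned}
$$
In particular, for $\beta<1$,
$$\lim_{t\to\infty}\frac{\log\langle x(t)\rangle^\pm}{\log t}=\frac1{1-\beta}.\tag{2}$$

The theorem applies to **any** $z\in\ell_+^\infty(\mathbb Z)$ perturbed by independent noise uniform on $[\eta/2,\eta]$, for any $\eta>0$. This gives the following.

**Corollary.** For $\beta<1$, $\beta\ne0$, the data admitting a solution with (2) are norm dense in $\ell^\infty_+(\mathbb Z)$.

**Theorem 2.** Let $\beta\ge1$ and $0<\lambda\le2$. Let $h$ solve $\dot h=\lambda h^\beta$, $h(0)=1$, on its maximal interval $[0,T_*)$. There is a solution on $[0,T_*)$ with
$$c(\beta,\lambda)\,h(t)\le\langle x(t)\rangle^-\le\|x(t)\|_\infty\le3h(t).$$

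For $\beta=1$, the set of positive exponential rates attainable in Eichenberg's theorem is therefore exactly $(0,2]$. For $\beta>1$, we obtain the scaling law $(T_*-t)^{1/(1-\beta)}$.

**Scope.** Passing from special to random data costs a logarithm, which I have not removed. At $\beta=1$, the bound for random data is only stretched exponential. As in [E], both theorems assert the existence of a solution with the stated behaviour. They do not assert uniqueness.

**Method.** The flow expands a suitable weighted volume, so few states can avoid losing particles for a long time. The difficulty is to show that the law at a late time does not concentrate on those states. We parametrize trajectories by their death times and final masses, and observe that the Jacobian is a *monotone* functional of the trajectory.

Time reversal with particle insertion comes from [E]. The use of large particles as barriers comes from [HNV]. The parametrization resembles Lanford's collision histories in kinetic theory. The proofs use only standard facts about ODEs and measures.

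## 2. Finite systems and their limits

A *finite system* is (1) on a finite interval $\Lambda$, with $G$ replaced by $G(\cdot+\varepsilon)$, where $0<\varepsilon\le1$. For $\beta\ge1$ we also allow $\varepsilon=0$. There is no flux through the ends of $\Lambda$, and a particle is deleted when it first reaches zero. A finite system has a unique global solution and conserves mass.

When discussing finite systems, we write $G$ for the shifted function. No constant below depends on $\varepsilon$ or $\Lambda$. Put
$$b=\max(0,-\beta),\qquad\gamma=1/(1+b).$$

**Lemma 1.** Let $\beta\le1$. Suppose a finite system satisfies $0\le x_k(0)\le K_0$ and $M_I(0)\ge a|I|-B_0$ for all intervals $I\subset\Lambda$. For each $T$ there are $C,\theta>0$ and $R\in\mathbb N$, depending only on $\beta,a,K_0,B_0,T$, such that on $[0,T]$:

1. $x_k\le C$, and $|M_I(t)-M_I(0)|\le C$ for all intervals $I$.
2. $|x_k(t)-x_k(s)|\le C|t-s|^\gamma$.
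3. On any time interval of length at most $\theta$, any $R$ consecutive sites contain an *anchor*, meaning a particle of size at least $a/4$ throughout that interval.
4. If $|\Lambda|\ge R$, then $\int_s^t|G(x_k)|1_{x_k>0}\le C|t-s|^\gamma$.

*Proof.* Let $X_k=\sum_{l\le k}x_l$, which is nondecreasing in $k$. If an edge $l\le k<l'$ exists, then $\dot X_k=G(x_l)-G(x_{l'})$. Otherwise $\dot X_k=0$.

If $\sup_k|X_k(s)-X_k(0)|\le H$, then any
$$R=\lceil2(B_0+2H)/a\rceil+1\tag{3}$$
consecutive sites contain a particle of size at least $a/2$ at time $s$.

For $\beta>0$, the inequality $\dot x_k\le2(x_k+1)$ bounds $x_k$ and $|\dot X_k|$. All four claims follow.

Let $\beta<0$, so that $G<0$ and $\dot x_k\ge-2x_k^\beta$. A particle $l$ of size at least $r$ stays above $r/2$ for a time $c_\beta r^{1-\beta}$. During that time,
$$\dot X_{l-1}\le(r/2)^\beta,\qquad \dot X_l\ge-(r/2)^\beta.$$

Take $r\le a/2$ and $R$ as in (3). Let $l$ be the first site to the right of $k$ with $x_l(s)\ge r$, or $l=\max\Lambda+1$ if there is none. Then $X_{l-1}(s)\le X_k(s)+Rr$ and $X_k(t)\le X_{l-1}(t)$. Together with the symmetric argument on the left, this gives
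$$|X_k(t)-X_k(s)|\le(R+C_\beta)r\qquad\text{for }0\le t-s\le c_\beta r^{1-\beta}.\tag{4}$$

Apply (3) and (4) with $r=a/2$ on finitely many successive time intervals. This bounds $H$ and $R$ on $[0,T]$, proving claims 1 and 3. Varying $r$ in (4) proves the Hölder bound for $X_k$, and hence claim 2.

For claim 4, take a time interval $S$ with $|S|\le\theta$ and an anchor $l$ within distance $R$ of $k$. By symmetry assume $l\le k$. Put $\Phi_j=\int_S|G(x_j)|1_{x_j>0}$, so that $\Phi_l\le C|S|$. While a site $j\in(l,k]$ is living, its left neighbour $j'$ lies in $[l,j)$, and
$$|G(x_j)|=\dot X_{j-1}+|G(x_{j'})|.$$
The lifetime of $j$ is an interval, so $\Phi_j\le C|S|^\gamma+\sum_{l\le j'<j}\Phi_{j'}$. Induction over at most $R$ sites finishes the proof. ∎

**Lemma 2.** Let $\beta\neq0$, and let $x^N$ be finite systems whose domains exhaust $\mathbb Z$, with $\varepsilon_N\to0$. Suppose that:

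- each $x^N_k$ converges locally uniformly on $[0,T_*)$ to $x_k$;
- each $x(t)$ is bounded and has infinitely many living sites in both directions;
- the estimate in Lemma 1(4) holds on compact time intervals, uniformly for large $N$.

Then $x$ is a solution, and its dead sites stay dead.

*Proof.* Suppose $x_k(s)=0$, and let $i<k<j$ be the nearest living sites of $x(s)$. There is $r>0$ such that, on a short interval $[s,s+\delta]$ and for large $N$, we have $x_i^N,x_j^N\ge2r$ and $x_l^N\le r$ for $i<l<j$.

While the mass of $x^N$ in $(i,j)$ is positive, its derivative is at most $-2(G(2r)-G(r))\le-c<0$. This mass tends to zero at time $s$. Hence all these particles die by time $s+o(1)$.

It follows that the death time of $x_k^N$ converges to the first zero $\tau_k\in[0,\infty]$ of $x_k$ whenever that zero exists, and that $x_k$ vanishes afterwards. On compact intervals where $x_k>0$, also $x_k^N>0$ for large $N$.

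Now fix $k$ and $T<T_*$, and choose $i<k<j$ living at time $T$. Outside small neighbourhoods of the finitely many times $\tau_l$, $i<l<j$, the right side of (1) at $k$ converges uniformly on $[0,T]$. The integral estimate makes the contribution of those neighbourhoods uniformly small. By Fatou's lemma the same estimate holds for $x$. We can therefore pass to the limit in the integrated equation. ∎

## 3. Histories and a monotone Jacobian

In Sections 3 and 4, $\beta\le1$ and $\varepsilon>0$.

On a fixed set of particles, the backward flow is
$$-\dot x_k=\sum_{l\sim k}\big(G(x_l)-G(x_k)\big),$$
where a newly inserted particle of mass zero counts as a member of the chain. Since $G$ is smooth and $G'>0$, this is an irreducible cooperative system. It conserves mass, does not increase the maximum, and makes every nonzero nonnegative state strictly positive at once. It also satisfies the comparison principle, including on a subinterval with ordered boundary values.

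Fix $t_1>0$. A *history* $\xi$ assigns to each site either a death time in $(0,t_1)$ or a final mass in $(0,\infty)$, with at least one site of the second kind. It determines a trajectory $x^\xi$: run backward from the final masses, inserting each remaining particle with mass zero at its death time. By strict positivity, $x^\xi$ is a forward solution with exactly this history.

Put $w(x)=(x+\varepsilon)^b$ and $\mu(dx)=\prod_kw(x_k)\,dx_k$. On histories, let $\nu$ be the product measure that uses $ds$ for a death time and $w(y)\,dy$ for a final mass. Define
$$
d(x,y)=\begin{cases}\beta(x+\varepsilon)^{\beta-1},&\beta>0,\\ b(x+\varepsilon)^{-1}(y+\varepsilon)^{-b},&\beta<0,\end{cases}
$$
$$
D(x)=\sum_{\text{edges }\{k,l\}}\big(d(x_k,x_l)+d(x_l,x_k)\big).
$$
For a particle $k$ dying at time $s$, put
$$q_k=w(0)\sum_l\big(G(x_l(s))-G(0)\big),$$
where $l$ runs over its neighbours just before its death.

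**Lemma 3.** Up to null sets, $\xi\mapsto x^\xi(0)$ is a bijection onto $(0,\infty)^\Lambda$. Under this bijection, $\mu$ corresponds to $J\,d\nu$, where
$$J(\xi)=\exp\Big(-\int_0^{t_1}D(x^\xi(t))\,dt\Big)\prod_{k\text{ dies}}q_k.\tag{5}$$

*Proof.* The divergence with respect to $\mu$ of the vector field $v$ in (1) is
$$\sum_k\sum_{l\sim k}\Big[G'(x_k)+\frac{w'(x_k)}{w(x_k)}\big(G(x_k)-G(x_l)\big)\Big]=D(x).$$
If no particle dies, (5) is Liouville's formula.

Suppose the first death is that of $k$ alone, at time $s$, and the other masses are then $z$. The initial state is obtained by flowing $(z,0)$ backward for time $s$. This map of $(s,z)$ is smooth and injective. Its Jacobian is the normal speed $|v_k(z,0)|$ times the Jacobian of the backward flow. Since $q_k=w(0)|v_k(z,0)|$, the measure $\mu$ pulls back to
$$q_k\,e^{-\int_0^sD}\,ds\,\mu(dz).$$
For fixed $s$, apply the same argument to $z$. Induction and Fubini's theorem give (5).

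States whose first death is multiple lie in a smooth image of a time interval times a face of codimension at least two. They form a null set. The same induction handles later multiple deaths, and deaths exactly at $t_1$. ∎

Since $\beta\le1$, the function $d$ is nonincreasing in both arguments. Each $q_k$ is nondecreasing in the neighbouring masses. This gives the key property:

> **Monotonicity.** For fixed death times, every edge factor and every death factor in (5) is nondecreasing in the masses it involves.

The definitions also give
$$d(x,y)\ge|\beta|(1+x+y)^{\beta-1},\qquad 0\le q_k\le\sum_l(1+x_l).\tag{6}$$

## 4. The halving estimate

Consider a finite system with random data as in Theorem 1.

**Proposition 4.** There is $C_0=C_0(\beta,a,K,V)$ with the following property. Let $L\ge2$, $t_0\ge0$, and
$$\tau=C_0L^{1-\beta}\log(2L),\qquad t_1=t_0+\tau.$$
For every interval $I\subset\Lambda$, with $n=|I|/L$,
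$$\mathbb P\big(n_I(t_0)\le2n,\ n_I(t_1)>n\big)\le C_*e^{-n},$$
where $C_*$ is independent of $I$, $\Lambda$ and $\varepsilon$.

*Proof.* Constants $c,C$ depend only on $\beta,a,K,V$. Constants $C_*$ may also depend on $t_0,\tau,L$. We take $C_0\ge1$, so that $\tau\ge1$. We may assume that $n$ exceeds any given $C_*$, since the claim is trivial for bounded $n$.

Call a history *bad* if it belongs to the event in question and its initial state lies in $[a,K]^\Lambda$. By Lemma 1, a bad history satisfies
$$M_I(t)\le M:=2KLn\qquad(0\le t\le t_1).\tag{7}$$

Let $i<j$ be the first and last sites of $I$ living at $t_1$. Let $B$ be the set of sites in $[i,j]$ living at $t_0$, so that $n<|B|\le2n$. We first consider bad histories with a fixed triple $(i,j,B)$.

Let $\mathcal C(i,j,B)$ be the set of *all* histories in which $i,j$ survive to $t_1$ and $B$ is the living set in $[i,j]$ at $t_0$. This is a product set in the coordinates $\xi=(\xi_B,\zeta)$, where $\zeta$ collects the coordinates outside $B$. On it, factor
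$$J=J_{\rm in}J_{\rm out}.$$
Here $J_{\rm in}$ contains the factors of (5) from edges and deaths within $[i,j]$ during $(t_0,t_1)$, and $J_{\rm out}$ contains all the others.

**Step 1: bad histories have small inner weight.** We claim that for every $\zeta$,
$$\int_{\rm bad}J_{\rm in}\,\nu(d\xi_B)\le(CL)^{Cn}\tau^n\exp(-cn\tau L^{\beta-1}).\tag{8}$$

Throughout $[t_0,t_1]$, the interval $[i,j]$ contains at least $n/2$ edges. By (6), (7) and Jensen's inequality, their contribution to $D$ is at least
$$|\beta|\,n(1+8KL)^{\beta-1}\ge cnL^{\beta-1}.$$
This gives the exponential factor.

Describe $\xi_B$ by the following data:

- the number $r\in(n,2n]$ of survivors, and their final masses in spatial order;
- the ordered times of the $m=|B|-r\le n$ backward insertions;
- the gap used at each insertion.

Since $B$ is fixed, these data determine the labels uniquely.

At an insertion time at which the mass of $[i,j]$ is at most $M$, the sum of $q$ over all available gaps is at most $4n+2M\le CLn$, by (6). The state at that time does not depend on insertions made later in the backward evolution. We may therefore sum over the gaps successively, starting with the last insertion. Integrating over the ordered times then gives at most
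$$\frac{(CLn\tau)^m}{m!}\le(eCL\tau)^n.$$

By the arithmetic–geometric mean inequality, the integral over the final masses is at most
$$(1+M/r)^{br}\,M^r/r!\le(CL)^{Cn}.$$
Summing over $r$ proves (8).

**Step 2: many histories dominate a given bad one.** Fix a bad history $\xi^*=(\xi_B^*,\zeta)$, with trajectory $x^*$. For $z\in(0,1/L)^B$, let $\hat x$ be the isolated finite system on $[i,j]$, run from $t_0$ to $t_1$, with
$$\hat x_k(t_0)=x_k^*(t_0)+z_k+g\,1_{k\in\{i,j\}}\qquad(k\in B).$$
The other sites of $[i,j]$ are dead.

We choose $g\le C_*$ so that $i$ and $j$ survive. For $\beta<0$, it suffices that $c_\beta g^{1-\beta}\ge\tau$. For $\beta>0$, the inequality $\dot x\le2(x+1)$ bounds all interior particles independently of $g$, and we take $g$ above that bound.

In either case, Lemma 1 applies to $\hat x$ with constants $C_*$. Since $n$ is large, some interior particle is always living. For $\beta>0$, each end particle therefore always has a smaller neighbour, and so it grows.

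Let $\mathcal H$ be the set of histories $\eta$ on $(t_0,t_1)$ obtained as $z$ varies, and let $\hat J$ be their Jacobian. Lemma 3, applied to the ordered set $B$, gives
$$\int_{\mathcal H}\hat J\,d\nu\ge\Big(\int_0^{1/L}z^b\,dz\Big)^{|B|}\ge(CL)^{-Cn}.\tag{9}$$

For $\eta\in\mathcal H$, form a history $\xi'\in\mathcal C(i,j,B)$ of the full system as follows. Keep $\zeta$, use $\eta$ on $B$, and add a constant $Y$ to the final masses of $i$ and $j$. Write $x'$ for its trajectory. We claim that for a suitable $Y\le C_*$, independent of $\eta$,
$$x'\ge\hat x\ \text{ on }[i,j],\qquad x'\ge x^*\ \text{ outside }(i,j),\qquad t_0\le t\le t_1.\tag{10}$$

Let $H\le C_*$ bound $x^*$ and all the $\hat x$. Going backward from $t_1$, comparison gives (10) as long as $x_i',x_j'\ge H$. During that time,
$$-\dot x_i'\ge-\varphi(t)-2(x_i'+1).$$
Here $\varphi$ is the sum of $|G|$ at the right neighbour of $i$ in $\hat x$ and at its left neighbour, if any, in $x^*$. Lemma 1(3) and (4) give $\int\varphi\le C_*$. Hence $x_i'+1\ge e^{-2\tau}Y-C_*$, and likewise at $j$. A large enough $Y$ keeps both particles strictly above $H$, proving (10).

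In particular, $x'(t_0)\ge x^*(t_0)$ at every site. The two histories have the same deaths up to $t_0$, so $x'\ge x^*$ on $[0,t_0]$. Monotonicity now gives
$$J_{\rm in}(\xi')\ge\hat J(\eta),\qquad J_{\rm out}(\xi')\ge J_{\rm out}(\xi^*).\tag{11}$$

**Step 3: the initial state changes little.** Put $\Delta_k=x_k'-x_k^*$, so that $\Delta_k(0)\ge0$. Evaluating the conserved total masses at $t_1$ gives
$$\sum_k\Delta_k(0)=M^*_{[i,j]}(t_0)-M^*_{[i,j]}(t_1)+\sum_{k\in B}z_k+2g+2Y\le\frac{2n}L+C_*.\tag{12}$$

Let $R,\theta$ be given by Lemma 1 for $x^*$. We also claim that
$$\sum_{k\notin[i,j]}2^{\operatorname{dist}(k,[i,j])/R}\Delta_k(0)\le C_*.\tag{13}$$

By symmetry, consider $k>j$. There $\Delta_k(t_1)=0$, and $0\le\Delta_k\le C_*$ by the backward maximum principle.

Divide these sites into consecutive blocks of length $R$. On a time interval of length at most $\theta$, select one anchor of $x^*$ in each complete block. For $k\ge j$, set
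$$\omega_k=2^{\#\{\text{selected anchors in }(j,k)\}}-1,\qquad U=\sum_{k>j}\omega_k\Delta_k.$$

Across an edge $k<l$, the weight changes only if $k$ is a selected anchor, and then it increases by $\omega_k+1$. Put $\Gamma_k=G(x_k')-G(x_k^*)\ge0$. At an anchor, concavity of $G$ gives $\Gamma_k\le C\Delta_k$. Therefore
$$-\dot U=\sum_{\substack{j\le k<l\\ k\sim l}}(\Gamma_k-\Gamma_l)(\omega_l-\omega_k)\le C\sum_{k\text{ selected}}(\omega_k+1)\Delta_k\le CU+C_*.$$

Moreover, $\omega_k+1$ is within a factor $2$ of $2^{(k-j)/R}$, and $\omega_k=0$ for at most $R$ sites $k>j$. Gronwall's inequality on finitely many successive time intervals proves (13).

**Step 4: comparison of probabilities.** Take each $p_k$ right-continuous, and let $(Dp_k)^-$ be the negative part of its distributional derivative. Define
$$\kappa_k=L\big(1+\operatorname{dist}(k,I)\big)^2,\qquad
\tilde p_k(x)=p_k(x)+\int_{y\le x}e^{-\kappa_k(x-y)}(Dp_k)^-(dy).$$
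Then $\tilde p_k\ge p_k$ and $\int\tilde p_k\le1+V/\kappa_k$. Also $D\tilde p_k+\kappa_k\tilde p_k\ge0$, so $e^{\kappa_kx}\tilde p_k(x)$ is nondecreasing.

The initial law has $\mu$-density $f=\prod_kp_k/w$. Put $\tilde f=\prod_k\tilde p_k/w$. Then
$$\int\tilde f\,d\mu\le\exp\Big(\sum_kV/\kappa_k\Big)\le e^{V(n+2)}.\tag{14}$$
Since $w'/w\le b/a$ on $[a,\infty)$, estimates (12) and (13) imply
$$\tilde f(x'(0))\ge f(x^*(0))\,e^{-\sum_k(\kappa_k+b/a)\Delta_k(0)}\ge f(x^*(0))\,e^{-Cn-C_*}.\tag{15}$$

Let
$$Z(\zeta)=\int\tilde f(x^\xi(0))J(\xi)\,\nu(d\xi_B),$$
where the integral is over the whole $\zeta$-section of $\mathcal C(i,j,B)$. Restrict this integral to the histories $\xi'$ of Step 2. Shifting two final masses by $Y$ does not decrease the density of $\nu$, because $w$ is nondecreasing. Thus (9), (11) and (15) give
$$f(x^*(0))\,J_{\rm out}(\xi^*)\le C_*(CL)^{Cn}Z(\zeta).$$

Multiply by $J_{\rm in}(\xi^*)$, integrate over bad $\xi_B^*$ using (8), and then integrate over $\zeta$.

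For fixed $i,j$, the sets $\mathcal C(i,j,B)$ are disjoint. Lemma 3 and (14) therefore give $\sum_B\int Z\,\nu(d\zeta)\le e^{V(n+2)}$. There are at most $(Ln)^2$ pairs $i,j$. Hence
$$\mathbb P(\text{bad})\le C_*n^2\Big[(CL)^C\,\tau\,e^{-c\tau L^{\beta-1}}\Big]^n.$$
The constants $c,C$ do not depend on $C_0$. For $C_0$ large, the bracket is at most $e^{-2}$ for every $L\ge2$. ∎

## 5. Proof of Theorem 1

### Construction and lower bounds

Put
$$T_0=0,\qquad T_p=C_0\sum_{m=1}^p2^{m(1-\beta)}\log(2^{m+1}).$$
For $p\ge1$, we have $T_p\asymp p\,2^{p(1-\beta)}$ if $\beta<1$, and $T_p\asymp p^2$ if $\beta=1$. Applying Proposition 4 with $L=2,4,\dots,2^p$ gives
$$\mathbb P\big(n_I(T_p)>2^{-p}|I|\big)\le C_p\exp(-2^{-p}|I|),\tag{16}$$
uniformly in $I$, $\Lambda$ and $\varepsilon$.

Take $\Lambda=[-N,N]$ and $\varepsilon=1/N$, and extend the trajectories by zero outside $\Lambda$. By Lemma 1, their laws are tight in $C([0,\infty))^{\mathbb Z}$. By the theorems of Prokhorov and Skorokhod, a subsequence can be realized so that it converges almost surely.

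The limit $x$ has the prescribed initial law and inherits the bounds of Lemma 1. In particular,
$$a|I|-O_t(1)\le M_I(t)\le K|I|+O_t(1).\tag{17}$$
By Lemma 2, $x$ is almost surely a solution.

The event in (16) is open in path space, so (16) also holds for $x$. There are $m$ intervals of length $m$ containing $0$. By the Borel–Cantelli lemma, almost surely, for every $p$,
$$n_I(T_p)\le2^{-p}|I|\quad\text{for all sufficiently long intervals }I\ni0.\tag{18}$$
Thus almost every datum has a solution satisfying (17), (18) and the bounds of Lemma 1. Fix such a solution.

Since $n_I$ is nonincreasing, $\langle x(t)\rangle^-\ge a2^p$ for $t\ge T_p$. Choosing $p$ with $T_p\le t<T_{p+1}$ gives all three lower bounds.

### Upper bounds

For $0<\beta<1$, integrate $\dot x_k\le2x_k^\beta$.

Let $\beta<0$, and put $E_H(t)=\sum_{k\in I}(x_k(t)-H)_+$. In what follows, $O(1)$ terms are bounded independently of $I$.

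Apart from at most two boundary edges, $\dot E_H$ is the sum of the nonnegative terms $x_l^\beta-x_k^\beta$ over edges in $I$ with $x_l\le H<x_k$. By Lemma 1(3) and (4), the boundary edges contribute $O(1)$ after integration in time.

Let $0<r\le H$. The terms with $x_l\le r$ also occur in $\dot E_r$. Every other term is at most $r^\beta$, and there are at most $2M_I/H$ of them. Furthermore, for $s<t$,
$$E_r(t)-E_r(s)\le M_I(t)-E_r(s)\le r\,n_I(s)+O(1).$$
Combining these facts gives
$$E_H(t)-E_H(s)\le r\,n_I(s)+\frac{2K(t-s)r^\beta}{H}|I|+O(1).\tag{19}$$
This also holds for $r>H$, by the preceding display with $H$ in place of $r$.

Apply (19) on $[T_p,T_{p+1}]$ with
$$r=2^p\big((p+1)2^p/H\big)^\alpha.$$
Using (18) and $1+\alpha\beta=\alpha$, we obtain, for long intervals $I\ni0$,
$$E_H(T_{p+1})-E_H(T_p)\le C\big((p+1)2^p/H\big)^\alpha|I|+O(1).$$
If $H\ge K$, then $E_H(0)=0$. Summing over $p<P$ gives
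$$E_H(T_P)\le C(P2^P/H)^\alpha|I|+O(1).$$

Choose $H=C_1P2^P$, with $C_1$ so large that $H\geq K$ and the coefficient of $|I|$ is at most $a/2$. Then
$$Hn_I(T_P)\ge M_I(T_P)-E_H(T_P)\ge\tfrac a2|I|-O(1).$$
By (17), $\langle x(t)\rangle^+\le CP2^P$ for $t\le T_P$.

For $t\ge2$, choose $P$ with $T_{P-1}<t\le T_P$. Then $P\le C\log t$ and $2^P\le C(t/\log t)^\alpha$. This proves the remaining bound. ∎

## 6. Proof of Theorem 2

Take $\varepsilon=0$. Constants in this section depend only on $\beta$ and $\lambda$. Use the time variable $\sigma\in[0,\infty)$ defined by $h(t)=e^{\lambda\sigma}$, and put $z=x/h$. The backward equation becomes
$$-\frac{dz_k}{d\sigma}=\lambda z_k+\sum_{l\sim k}(z_l^\beta-z_k^\beta).\tag{20}$$
Choose $\delta$ so that $1/\delta$ is an integer at least $6+2\cdot3^\beta$.

**The construction.** Start at $\sigma=S\in\mathbb N$ with one particle having $z=1$. Run backward to $\sigma=0$ in steps of length $\delta$.

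At a grid time $s$, call a particle *large* if $z\ge1$. Its *age* $A\ge1$ is the number of consecutive grid times $s,s+\delta,\dots$ at which it is large. During the step from $s$ to $s-\delta$, insert a zero immediately on each side of it at each of the times
$$s-m\delta/A^2,\qquad 0\le m<A^2.$$

Call these new particles its *children*, and give them the *rank* $r=s+(A-1)\delta$. Their parent is large at time $r$. Give the original particle rank $S$.

Each child becomes positive immediately, and positive particles remain positive in backward time. Labelling the particles in their order at time zero therefore gives a finite forward solution. Its total mass is $e^{\lambda S}$.

**The bound $z\le3$.** As long as all $z\le3$, the right side of (20) is at most $1/\delta$. A particle that is not large at the start of a step, or is born during it, thus stays at most $2$ in that step.

During a step, both neighbours of a large particle of age $A$ were inserted at most $\delta/A^2$ earlier in backward time. They therefore satisfy $z\le A^{-2}$. Since $\lambda z\le2z^\beta$ for $z\ge1$, the quantity $\max(z,1)$ for the large particle increases by at most $2\delta/A^2$ in that step. Consequently
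$$z\le2+2\delta\sum_{A\ge1}A^{-2}<3,$$
and the bound persists down to $\sigma=0$. Estimating the two boundary fluxes of an interval now gives
$$|M_I(\sigma)-M_I(0)|\le Ce^{\lambda\sigma}.\tag{21}$$

**Choice of origin.** At most $e^{\lambda(S-r)}$ particles are large at the grid time $r$. Each has at most $Cr^3$ children of rank $r$. The total number of sites is at least $e^{\lambda S}/3$. Hence, for integers $1\le p\le S$, the proportion of sites with rank at least $p$ is at most $Ce^{-\lambda p/2}$.

The proportion of sites within distance $e^{\lambda p/4}$ of such a site is then at most $Ce^{-\lambda p/4}$. Choose $p_0$, independent of $S$, so that these bounds sum to less than $1/4$ over $p\ge p_0$.

For large $S$, we can therefore place the origin in the middle half of the system so that, for all $p_0\le p\le S$, every site within distance $e^{\lambda p/4}$ of it has rank less than $p$.

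**Counting particles.** Fix an interval $I\ni0$. For all large $S$, every rank in $I$ is less than
$$p=\max\big(p_0,\lceil4\lambda^{-1}\log|I|\rceil\big).$$

By (21), at most $e^{-\lambda r}M_I(0)+C$ sites of $I$ are large at time $r$. A child is adjacent to its parent at birth. So the parent of a child of rank $r$ in $I$ is either one of these sites, or the nearest site on one side of $I$ that is large at time $r$.

For a given step $s$ and age $A$, the number of children in $I$ is therefore at most
$$2A^2\big(e^{-\lambda(s+(A-1)\delta)}M_I(0)+C\big).$$
A child living at time $\sigma$ was inserted in a step with $s>\sigma$. Sum over these $s$ and over $A$, subject to $s+(A-1)\delta<p$. This gives
$$n_I(\sigma)\le Ce^{-\lambda\sigma}M_I(0)+C\log^4(2+|I|).\tag{22}$$
All sites are living at time zero, so (22) also gives
$$M_I(0)\ge c|I|\quad\text{for all sufficiently long }I\ni0.\tag{23}$$

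**Passage to the limit.** On compact subintervals of $[0,T_*)$, the trajectories are uniformly bounded and uniformly Lipschitz. Take a subsequence $S\to\infty$ converging locally uniformly at every site. The bound $x\le3h$ and estimates (21)–(23) pass to the limit, because $n_I$ is lower semicontinuous.

By (21) and (23), the limit always has infinitely many living sites in both directions. Lemma 2 shows that it is a solution. Finally, (21)–(23) give
$$\liminf_{I\ni0,\ |I|\to\infty}\frac{M_I(\sigma)}{n_I(\sigma)}\ge ce^{\lambda\sigma}=c\,h(t).$$
This proves Theorem 2. For $\beta=1$, no rate $\lambda>2$ is possible, because $\dot x_k\le2x_k$. ∎
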